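\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\spa}{\mathsf{p}}

\begin{document}
\title{The successor function in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call \emph{counter} a permutation of the $q^n$ words of length~$n$ on
$q$~digits that has a single cycle, and \emph{degree} of a counter the largest
number of input digits on which one output digit depends. The usual successor
function has degree~$n$. Aracena et al.\ asked whether there are counters of
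bounded degree.

We show that there are. For every odd~$q$ and every~$n$, we build a counter
which has degree at most~$7$, as does its inverse. The construction rests on
the exact value of the total carry propagation in an integer base. For
even~$q$, we prove that a counter and its inverse cannot both have bounded
degree, and we build counters of degree $O(\log n)$. We also give a binary
counter that reads only $2n/3+O(\log n)$ bits at each step, where the best
previous bound was $n-1$.
\end{abstract}

\section{Introduction}

When a mechanical counter is incremented, its leftmost wheel moves only if all
the others show a~$9$. The last digit to be reached by the carry thus depends
on the whole word. There are two well-known ways around this. One may use
redundant representations~\cite{Av}, and give up a large part of the words. Or
one may use a linear feedback shift register, in which every new digit depends
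on at most two old ones; the zero word is then a fixed point, and the cycle
misses it.

We ask here whether nothing at all need be given up. A \emph{counter} is a
cyclic permutation of the set of \emph{all} words of length~$n$ on $q$~digits.
It has \emph{degree} at most~$d$ if every output digit is a function of at
most~$d$ input digits. Aracena, Bridoux, Gadouleau, Guillon, Perrot, Richard
and Theyssier~\cite{ABG} study such maps under the name of automata networks.
They obtain, in degree~$2$, a cycle through all words but one, and they leave
open the following question.
\begin{quote}
\emph{For a fixed alphabet, can a single cycle through all the words be
realized with a degree that is bounded independently of~$n$?}
\end{quote}
The partial results of~\cite{ABG} are negative: the answer is no for Gray
codes, and for networks that become acyclic when one node is removed.

We show that the answer is yes for every odd~$q$, with degree at most~$7$ for
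both the counter and its inverse (Theorem~\ref{t.odd}).

The starting point is the study of carry propagation by Berth\'e, Frougny, Rigo
and Sakarovitch~\cite{BFRS}. They observe that the total number of digits
changed while enumerating the words of a given length is the number of nodes of
a tree, so that the amortized carry propagation in base~$Q$ is $Q/(Q-1)$. Now
let a carry advance by only one position per step. Since the amortized cost is
finite, a full enumeration still takes a number of steps proportional to the
number of words. One may therefore hope to encode the intermediate stages with
a bounded number of additional digits. We build a machine for which this
accounting is exact: the number of steps in one of its cycles, computed on the
tree, \emph{equals} the number of its configurations.

The recursion used by our machine goes back to Hooper~\cite{Ho}. Its closest
relative is the three-letter SMART machine of Cassaigne, Ollinger and
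Torres-Avil\'es~\cite{COT}, whose behaviour on circular tapes was described by
Callard and Salo~\cite{CS}. On such tapes SMART has several cycles. The new
ingredient is a local rule that merges the cycles: its effects cancel
everywhere except at the root of the recursion.

\medskip
Even bases behave differently, because a counter is then an odd permutation. We
prove that a counter and its inverse cannot both have degree much smaller
than~$n^{1/3}$ (Theorem~\ref{t.obs}). Hence \emph{one can count both up and
down in bounded degree if and only if the base is odd}. If nothing is required
of the inverse, we obtain degree $O(\log n)$ in every even base
(Theorem~\ref{t.log}). We know of no earlier sublinear bound for $q=2$.

Parity is also the obstacle in the sequential model, which goes back to
Fredman~\cite{Fr} and in which one counts the digits read adaptively during one
step. Chakraborty, Das, Kouck\'y and Saurabh~\cite{CDKS} showed that $O(\log
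n)$ reads suffice in odd bases. In base~$2$, Raskin~\cite{Ra} proved that about
$n/2$ reads are necessary, and the best upper bound known to us is $n-1$, due
to Brodal, Greve, Pandey and Rao~\cite{BGPR}. We lower it to $2n/3+O(\log n)$
(Theorem~\ref{t.seq}).

Two questions are not settled here. We do not know whether bounded degree is
possible in an even base when the inverse is unrestricted, nor whether $2/3$ is
the right constant.

\medskip
Section~\ref{s.pre} gathers definitions and two classical lemmas.
Section~\ref{s.odd} answers the question of~\cite{ABG}. Sections~\ref{s.even}
and~\ref{s.seq} deal with even bases, in the parallel and sequential models
respectively. These three sections can be read independently.

\section{Preliminary notions}\label{s.pre}

\subsection{Counters and their degree}

Let $q\ge2$ and $A=\{0,\dots,q-1\}$. The mirror image of a word~$u$ is
written~$\tilde u$. A permutation of a finite set is \emph{cyclic} if it has
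exactly one cycle.

\begin{definition}
A \emph{counter} is a cyclic permutation~$f$ of~$A^n$. A map from~$A^n$ to
itself has \emph{degree at most~$d$} if each of its $n$ coordinate functions
depends on at most~$d$ coordinates.
\end{definition}

A counter defines a numeration system without redundancy, in which $i$ is
represented by $f^i(0^n)$ and $f$ is the successor function. As in~\cite{ABG},
no bound is put on the number of output digits that depend on a given input
digit.

The sign of a permutation of $M$ points with $c$ cycles is $(-1)^{M-c}$. In
particular, counters are odd permutations when $q$ is even. We say that a
permutation of~$A^n$ \emph{ignores} a position if it keeps the digit there and
if no other output digit depends on it. Such a permutation consists of $q$
copies of one permutation of~$A^{n-1}$, so it is even when $q$ is even.

\subsection{The total carry propagation}

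Let $L$ be a prefix-closed language in which every word can be extended to the
right. By \cite[Proposition~3.4]{BFRS}, the sum of the carry propagations at
the words of~$L$ of length~$k$ is the number of words of~$L$ of length at
most~$k$. For the language of all words on $Q$ letters, this is the number of
nodes of the complete $Q$-ary tree of height~$k$:
\[
K_k=1+Q+\dots+Q^k .
\]
We shall meet this quantity as a running time, and use the relations
\begin{equation}\label{q.K}
K_0=1,\qquad K_{k+1}=1+QK_k,\qquad (Q-1)K_k=Q^{k+1}-1 .
\end{equation}

\subsection{Two classics on permutations}

The combination of a clock with a long product of simple permutations is the
method of~\cite{CDKS}. The use of commutators is due to Coppersmith and
Grossman~\cite{CG} and to Barrington~\cite{Ba}.

\begin{lemma}\label{l.clock}
Let $f_0,\dots,f_{T-1}$ be permutations of a finite set~$Z$. The permutation
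$(t,z)\mapsto(t+1,f_t(z))$ of $\Z/T\Z\times Z$ is cyclic if and only if
$f_{T-1}\circ\dots\circ f_0$ is cyclic.
\end{lemma}

\begin{proof}
Every cycle meets $\{0\}\times Z$, and the first return map to this set is the
given product.
\end{proof}

\begin{lemma}\label{l.comm}
Let $Z=Z_0\times Z_1\times\dots\times Z_r$ be finite, with $r\ge1$ and
$|Z_0|\ge5$. Let $S_i\subseteq Z_i$ for $1\le i\le r$, and let $\sigma$ be an
even permutation of~$Z_0$. The map that applies $\sigma$ to~$z_0$ when $z_i\in
S_i$ for all $i\ge1$ is a product of at most $4r^2$ maps, each of which
permutes~$z_0$ under a single condition $z_i\in S_i$.
\end{lemma}

\begin{proof}
Every even permutation of at least five points is a commutator
$\alpha\beta\alpha^{-1}\beta^{-1}$ of even permutations~\cite{Ore}. Split the
conditions into two halves. Subject $\alpha^{\pm1}$ to the first half and
$\beta^{\pm1}$ to the second. The resulting product is~$\sigma$ when all the
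conditions hold, and the identity otherwise. By induction, $4^{\lceil\log_2
r\rceil}\le4r^2$ factors suffice.
\end{proof}

\section{Counters in odd bases: a combinatorial point of view}\label{s.odd}

This section is devoted to our main result.

\begin{theorem}\label{t.odd}
Let $q\ge3$ be odd. For every $n\ge1$, there is a counter~$f$ on~$A^n$ such
that $f$ and $f^{-1}$ have degree at most~$7$. If $q\equiv1\pmod4$, the bound
can be lowered to~$5$.
\end{theorem}

We first describe a machine with two states. We then compute the time it takes
to cross a run of zeros, and deduce that it has a single cycle.

\subsection{A machine with two states}

Let $Q=2m+1$, where $m\ge2$ is \emph{even}. The machine has two states, $\so$
(outward) and~$\sr$ (return). Its alphabet~$\Sigma$ has $Q$ letters: the
letter~$0$ and the $2m$ \emph{markers} $[s,i]$, with $s\in\{\so,\sr\}$ and
$1\le i\le m$. Let $h$ be the permutation of the markers that exchanges
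$[\so,1]$ and $[\sr,1]$ and fixes the others. Since $m$ is even, $h^m$ is the
identity.

Let $N\ge1$. A \emph{configuration} is a pair made of a state and a word of
length~$N$, the \emph{tape}. We define a map~$\Phi$ on configurations by four
rules, in which $s$ is any state, $a$ any marker, and $u$ any word of
length~$N-1$:
\begin{align}
(s,\ 0\,u)&\longmapsto(\so,\ u\,[s,1]), \tag{R1}\\
(\so,\ a\,u)&\longmapsto(\sr,\ \tilde u\,h(a)), \tag{R2}\\
(\sr,\ [s,i]\,u)&\longmapsto(\so,\ \tilde u\,[s,i+1])\qquad(i<m), \tag{R3}\\
(\sr,\ [s,m]\,u)&\longmapsto(s,\ \tilde u\,0). \tag{R4}
\end{align}
One may picture a head on a circular tape, which is read from the scanned cell
in the direction of motion. The head passes over a zero and leaves a marker
there. It turns around when it meets a marker.

Every pair (state, first letter) occurs exactly once on the left of the rules,
and every pair (state, last letter) occurs exactly once on the right. Hence
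$\Phi$ is a permutation.

\begin{example}\label{e.five}
Let $Q=5$ and $N=1$. Write $a,b,c,d$ for $[\so,1]$, $[\so,2]$, $[\sr,1]$,
$[\sr,2]$. The ten configurations form the cycle
\[
\so0\to\so a\to\sr c\to\so d\to\sr d\to\sr0\to\so c\to\sr a\to\so b\to\sr b
\to\so0 .
\]
\end{example}

\subsection{Crossing a run of zeros}

To cross $k+1$ zeros, the head marks the first one, makes $m$ round trips over
the other~$k$, erases its mark, and crosses these $k$ zeros a last time. This
makes $Q$ recursive calls. The calls thus form a complete $Q$-ary tree, the
same one that counts the carries in base~$Q$.

\begin{proposition}\label{p.cross}
Let $0\le k<N$. Let $s$ be a state, $a$ a marker and $u$ a word of length
$N-k-1$. Then
\[
\Phi^{K_k-1}(s,\ 0^k\,a\,u)=(s,\ a\,u\,0^k),
\]
and all the tapes met on the way, the first and last included, contain a
marker.
\end{proposition}

\begin{proof}
We use induction on~$k$, the case $k=0$ being trivial. Assume the statement
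for~$k$, and write $\Rightarrow$ for one application of it. Let $b_i=[s,i]$. By
(R1),
\[
(s,\ 0^{k+1}a\,u)\longmapsto(\so,\ 0^k a\,u\,b_1).
\]
For every marker~$a'$ and every~$i$, we have
\begin{align*}
(\so,\ 0^k a'\,u\,b_i)&\Rightarrow(\so,\ a'\,u\,b_i\,0^k)\\
&\longmapsto(\sr,\ 0^k b_i\,\tilde u\,h(a'))&&\text{by (R2)}\\
&\Rightarrow(\sr,\ b_i\,\tilde u\,h(a')\,0^k).
\end{align*}
The next configuration is $(\so,\ 0^k h(a')\,u\,b_{i+1})$ if $i<m$, by (R3),
and $(s,\ 0^k h(a')\,u\,0)$ if $i=m$, by (R4). Each such round trip takes
$2K_k$ steps. After $m$ of them, and since $h^m(a)=a$, we reach
\[
(s,\ 0^k a\,u\,0)\Rightarrow(s,\ a\,u\,0^{k+1}).
\]
By~\eqref{q.K}, the total number of steps is
\[
1+2mK_k+(K_k-1)=QK_k=K_{k+1}-1 .
\]
The first tape contains~$a$. Every later one belongs to a crossing of $k$
zeros, and so contains a marker by induction.
\end{proof}

\subsection{Closing the cycle}

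The permutation~$h$ left no trace in Proposition~\ref{p.cross}. It does leave
one when the tape holds a single marker, for the head then goes round the tape
and hits that same marker from behind.

\begin{theorem}\label{t.cyc}
The permutation $\Phi$ is cyclic.
\end{theorem}

\begin{proof}
For a marker~$b$, let $E(b)=(\so,0^{N-1}b)$. By (R1), $\Phi(s,0^N)=E([s,1])$.
Proposition~\ref{p.cross}, with $k=N-1$ and $u$ empty, gives
\[
E(b)\Rightarrow(\so,\ b\,0^{N-1})\longmapsto(\sr,\ 0^{N-1}h(b))
\Rightarrow(\sr,\ h(b)\,0^{N-1}).
\]
If $h(b)=[s,i]$, the next configuration is $E([s,i+1])$ when $i<m$, and
$(s,0^N)$ when $i=m$. We call \emph{lap} this sequence of $2K_{N-1}$ steps.
Since $m\ge2$, the orbit of $(\so,0^N)$ goes successively through
\begin{gather*}
(\so,0^N),\ E([\so,1]),\ E([\sr,2]),\ \dots,\ E([\sr,m]),\\
(\sr,0^N),\ E([\sr,1]),\ E([\so,2]),\ \dots,\ E([\so,m]),\ (\so,0^N).
\end{gather*}
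This consists of $2m=Q-1$ laps and two more steps. Apart from the displayed
occurrences of~$0^N$, all the tapes contain a marker, so the orbit does not
return to $(\so,0^N)$ earlier. By~\eqref{q.K}, its exact period is
\[
2+2(Q-1)K_{N-1}=2Q^N,
\]
which is the number of configurations.
\end{proof}

\subsection{From the machine to a counter}

\begin{proof}[Proof of Theorem~\ref{t.odd}]
We may assume $n\ge3$. Let $Q=q^2$. Then $Q\equiv1\pmod8$, so $m$ is even.
Write $n=2N+e$ with $e\in\{1,2\}$. Each letter of~$\Sigma$ is coded by two
digits. The remaining $e$ digits code $q^e$ states, which we name
$\so,\sr,\spa_1,\dots,\spa_j$, with $j=q^e-2\ge1$.

In state $\so$ or~$\sr$, the map~$f$ acts as~$\Phi$, except that it enters
$\spa_1$ whenever $\Phi$ enters~$\sr$. In the other states, it keeps the tape
and follows $\spa_1\to\dots\to\spa_j\to\sr$. Thus $f$ is obtained from the
cycle of~$\Phi$ by inserting $(\spa_1,x),\dots,(\spa_j,x)$ just before
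$(\sr,x)$, for every tape~$x$. By Theorem~\ref{t.cyc}, it is a counter.

Let $x_0\cdots x_{N-1}$ and $y_0\cdots y_{N-1}$ be the tapes before and after a
step. For $t\le N-2$, the letter $y_t$ is a copy of $x_{t+1}$, of $x_{N-1-t}$
or of~$x_t$. Which one it is depends only on the old state and on~$x_0$. Hence
a digit of~$y_t$ depends on at most $3+2+2=7$ digits. A digit of~$y_{N-1}$
depends on the old state, on~$x_0$, and on one digit of~$x_{N-1}$. The new
state depends on the old state and on~$x_0$.

Conversely, the new state and $y_{N-1}$ determine the old state and the rule
that was applied. For $t\ge1$, they tell whether $x_t$ is a copy of $y_{t-1}$,
of $y_{N-1-t}$ or of~$y_t$. They also either determine~$x_0$ or tell that
$x_0=y_0$. Hence $f^{-1}$ has degree at most~$7$ too.

If $q\equiv1\pmod4$, we take $Q=q$, $e=1$ and $N=n-1$, and the same count gives
$3+1+1=5$.
\end{proof}

\section{Counters in even bases: an algebraic point of view}\label{s.even}

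In this section, $q$ is even.

\subsection{An obstruction}

\begin{theorem}\label{t.obs}
Let $f$ be a permutation of $A^n$, $n\ge3$, such that $f$ and $f^{-1}$ have
degree at most~$d$. If $n>d^3+d$, then $f$ is even, and so is not a counter.
\end{theorem}

\begin{proof}
We identify $A$ with $\Z/q\Z$. By double counting, there is a position~$c$ such
that the set~$J$ of outputs of~$f$ that depend on~$c$ has at most $d$ elements.
It is not empty, as $f$ is injective. Let $I$ be the set of inputs on which the
outputs in~$J$ depend; then $c\in I$ and $|I|\le d^2$. Let $H$ be the union
of~$J$ and of the positions on which the outputs of~$f^{-1}$ in~$I$ depend.
Then $|H|\le d^3+d<n$.

Let $\alpha$ add~$1$ to the digit at~$c$. Put $\beta=f\alpha f^{-1}$, and let
$\xi(y)$ be the digit of $f^{-1}(y)$ at~$c$. The map~$\beta$ changes only
digits in~$J$. Their new values, as well as $\xi(y)$, depend only on the digits
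of~$y$ in~$H$. We may thus view $\beta$ and~$\xi$ as defined on~$A^H$, where
$\beta^q$ is the identity and $\xi\circ\beta=\xi+1$.

It follows that every element of~$A^H$ is uniquely written as $\beta^i(z)$ with
$i\in A$ and $\xi(z)=0$. Choose $c'\in H$ and a bijection~$b$ from
$\xi^{-1}(0)$ onto $A^{H\setminus\{c'\}}$. Let $g$ send $\beta^i(z)$ to the
word with digit~$i$ at~$c'$ and with $b(z)$ on $H\setminus\{c'\}$. We let $g$
act on~$A^n$, ignoring the positions outside~$H$.

The digit of $gf(x)$ at~$c'$ is~$x_c$, and the other digits do not depend
on~$x_c$. So if $w$ exchanges the positions $c$ and~$c'$, then $wgf$
ignores~$c$. Each of $w$ and~$g$ also ignores a position. These three
permutations are even, and so is~$f$.
\end{proof}

Together with Theorem~\ref{t.odd}, this gives a complete answer for counters
that can be run in both directions.

\begin{corollary}
Let $q\ge2$ be any base. There are counters on $A^n$, for arbitrarily
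large~$n$, whose degree and that of their inverse are bounded, if and only if
$q$ is odd.
\end{corollary}

\subsection{An odd permutation of small degree}

The hypothesis on $f^{-1}$ in Theorem~\ref{t.obs} cannot be dropped, as we now
see. Let $\Sigma=A^2$, and identify three of its letters with the elements of
the field~$\F$. Let $N\ge3$ be odd. With indices taken modulo~$N$, define $G$
on $\Sigma^N$ by
\[
G(x)_i=\begin{cases}x_i+x_{i-1}&\text{if }x_i\in\F\text{ and }x_{i-1}\in\F,\\
x_i&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{l.G}
The map $G$ is a permutation. If $t\ge N$ is a power of~$3$, then $G^t$ is the
identity outside $\F^N$, and acts on $\F^N$ as a linear map of
determinant~$-1$.
\end{lemma}

\begin{proof}
The map $G$ keeps the letters that are not in~$\F$. Once these are fixed, it
acts linearly on the other letters, as $1+\nu$. If at least one letter is
outside~$\F$, then $\nu^N=0$, so that $(1+\nu)^t=1+\nu^t=1$. Otherwise $\nu$ is
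the cyclic shift, and $\det(1+\nu)=1-(-1)^N=-1$ in~$\F$. As $t$ is odd, the
result follows.
\end{proof}

We call a permutation of $\Sigma^N$ \emph{basic} if it applies an even
permutation of~$\Sigma^2$ to two given letters whenever each of the other
letters lies in a prescribed subset of~$\Sigma$, and does nothing otherwise.

\begin{proposition}\label{p.word}
Some cyclic permutation of $\Sigma^N$ is a product of $O(N)$ factors equal
to~$G$ and of $O(N^2)$ basic permutations.
\end{proposition}

\begin{proof}
For $1\le j\le N$, let $\rho_j$ change $x_1$ into $-x_1$ when $x\in\F^N$ and
$x_2=\dots=x_j=0$, and fix all other words. An elementary transvection
of~$\F^N$, extended by the identity, is basic, since it acts on two letters by
a permutation of order~$3$. Let $t$ be the least power of~$3$ with $t\ge N$. By
Lemma~\ref{l.G} and Gaussian elimination, $\rho_1$ is the product of~$G^t$ and
of $O(N^2)$ such transvections.

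For $j<N$, the map $\rho_{j+1}\rho_j$ is basic. Indeed, under conditions on the
other letters, it acts on $(x_1,x_{j+1})$ by the two transpositions
$(1,\pm1)\leftrightarrow(-1,\pm1)$. Hence $N-1$ more basic factors yield the
transposition~$\rho_N$.

Let $\theta$ be a cyclic permutation of~$\Sigma$; it is odd. Let $\gamma_j$
apply $\theta$ to~$x_j$ when $x_{j+1}=\dots=x_N=0$. By repeated use of
Lemma~\ref{l.clock}, $\gamma_N\circ\dots\circ\gamma_1$ is cyclic. For $j\ge2$,
the map $\gamma_j$ is basic, since it acts on $(x_1,x_j)$ as an even number of
copies of~$\theta$. Finally, $\gamma_1\rho_N$ applies an even permutation
to~$x_1$ when all the other letters are~$0$. It is therefore basic, and
$\gamma_1=(\gamma_1\rho_N)\rho_N$.
\end{proof}

Basic permutations are even, so $G$ is an odd permutation, of degree at most~$4$
in the digits.

\subsection{Counters of logarithmic degree}

\begin{theorem}\label{t.log}
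For every even $q$, there are counters on $A^n$ of degree $O(\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.comm}, a basic permutation is a product of $O(N^2)$
permutations that involve three letters each. By exchanging adjacent letters,
each of these is a product of $O(N)$ permutations that involve three
consecutive letters. The cyclic permutation of Proposition~\ref{p.word} is thus
a product of at most $CN^5$ factors, for an absolute constant~$C$, each of
which is~$G$ or involves three consecutive letters. In all these factors, the
new letter at position~$i$ depends only on the letters at positions
$i-2,\dots,i+2$ modulo~$N$.

For $n$ large, let $k$ be the least integer such that $q^k\ge Cn^5$ and
$n-k\equiv2\pmod4$, and let $N=(n-k)/2$. Complete the list of factors with
identities, and apply Lemma~\ref{l.clock} with a clock of $k$ digits. The
counter obtained has degree at most $k+10$.
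\end{proof}

\section{Binary counters: a sequential point of view}\label{s.seq}

We now take $q=2$ and count the bits that are read during one step.

\begin{definition}
A permutation of $\{0,1\}^n$ has \emph{cost at most~$d$} if it is computed by a
procedure that reads at most $d$ bits, chosen adaptively, and then overwrites
some of these bits with values determined by what it has read.
\end{definition}

\begin{theorem}\label{t.seq}
There are counters on $\{0,1\}^n$ of cost at most $2n/3+O(\log n)$. Moreover,
the mean number of bits read over the whole cycle is at most $2+1/n$.
\end{theorem}

Raskin's lower bound~\cite{Ra} holds because permutations of small cost are
even. The main task is thus to find an odd permutation of cost about $2n/3$.

\subsection{One set and two partitions}

Let $k\ge2$ and $C=\Z/(2k+1)\Z$. We view the words of $\{0,1\}^C$ as subsets
of~$C$. For $a\in C$, let $I_a=\{a-k,\dots,a-1\}$ and
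\[
P_a=\{x:\ a\in x\subseteq I_a\cup\{a\}\},\qquad
P'_a=\{x:\ a+k\in x\subseteq I_a\cup\{a+k\}\}.
\]
Note that $a+k=a-k-1$ is the point that precedes~$I_a$.

Let $X$ be the set of non-empty subsets of~$C$ that lie in an arc of $k+1$
points. Sorting them by their last point shows that the $P_a$ cover~$X$. The
$P_a$ are disjoint, since $a\in I_b$ and $b\in I_a$ cannot both hold. In the
same way, sorting by the first point shows that the $P'_a$ form a partition
of~$X$. (For $k=1$, these would be the two sides of the move known as a
\emph{trit} in the theory of domino tilings~\cite{MS}, which suggested the
construction.)

Let $\pi$ be the permutation of $\{0,1\}^C$ that replaces the point~$a$ by
$a+k$ when $x\in P_a$, and that fixes the words outside~$X$.

\begin{proposition}\label{p.pi}
The permutation $\pi$ is odd.
\end{proposition}

\begin{proof}
To $x\in P_a$, we associate the sequence $g=(g_1,\dots,g_r)$ of the successive
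gaps in $\{a-k-1\}\cup x$, from $a-k-1$ up to~$a$. It is a composition
of~$k+1$, and $x\mapsto(a,g)$ is a bijection from~$X$ onto the product of~$C$
by the set of these $2^k$ compositions. In these coordinates,
\[
\pi\bigl(a,(g_1,\dots,g_r)\bigr)=\bigl(a-g_r,\ (g_r,g_1,\dots,g_{r-1})\bigr).
\]
As $|C|$ is odd, the translations of~$C$ are even, and $\pi$ has the same sign
as the rotation~$R$ of the parts of a composition.

Coding a part $g_i$ by $10^{g_i-1}$ shows that the cycles of~$R$ correspond to
the cycles of the circular shift on $\{0,1\}^{k+1}$, except that of the zero
word. This shift is a product of exchanges of two positions, each of which
ignores a third position. It is therefore even, and has an even number of
cycles. Hence $R$ has an odd number of cycles on $2^k$ points, and is odd.
\end{proof}

\subsection{Proof of Theorem~\ref{t.seq}}

Let $n$ be large and $\ell=\lceil\log_2n\rceil$. We set aside $4\ell+3$ bits
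for a clock. The other bits form a triple $(\lambda,x,w)$, with
\[
\lambda\in\{0,1\}^{\ell},\qquad x\in\{0,1\}^C,\qquad w\in\{0,1\}^{k'},
\qquad k\le k'\le k+2 .
\]
In particular, $3k\le n$. Choose distinct non-zero words
$\lambda_a\in\{0,1\}^\ell$ for $a\in C$. Let $\Pi$ apply $\pi$ to~$x$ when
$\lambda$ and~$w$ are both zero, and fix all other triples.

\begin{lemma}\label{l.two}
The permutation $\Pi$ is a product of two permutations of cost at most
$\ell+2k+3$.
\end{lemma}

\begin{proof}
Let $D$ exchange $(\lambda_a,x,w)$ and $(0,x,w)$ for all $a\in C$, all $x\in
P_a$ and all~$w$. The $P_a$ being disjoint, $D$ is an involution. It is
computed by reading $\lambda$ and~$x$. Since $\Pi=(\Pi D)D$, it remains to
compute $\Pi D$. We begin by reading~$\lambda$.

If $\lambda=0$, we read~$x$. If $x\in P_a$, we set $\lambda=\lambda_a$. If
$x\notin X$, nothing changes, since $\pi$ fixes~$x$. In neither case do we
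read~$w$.

If $\lambda=\lambda_a$, we read the $k+1$ bits of~$x$ outside~$I_a$. They tell
whether $x\in P_a$. If not, nothing changes. If so, we read~$w$, set
$\lambda=0$ and, when $w=0$, clear the bit~$a$ and set the bit $a+k$. In
neither case do we read the bits in~$I_a$.

For any other value of~$\lambda$, nothing changes. At most $\ell+k+1+k'$ bits
have been read in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.seq}]
Let $\sigma$ be a cyclic permutation of $\{0,1\}^C$. By Proposition~\ref{p.pi},
$\sigma\pi^{-1}$ is even. By Lemma~\ref{l.comm}, the map that applies
$\sigma\pi^{-1}$ to~$x$ when $(\lambda,w)$ is zero is a product of at most
$4n^2$ permutations. Each of them reads $x$ and one other bit.

Apply first~$\Pi$, then this map, and finally the usual binary increment to
$(\lambda,w)$. The composition applies $\sigma$ to~$x$ once per period of
$(\lambda,w)$, so it is cyclic by Lemma~\ref{l.clock}. By Lemma~\ref{l.two}, it
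is a product of at most $4n^2+3\le2^{2\ell+3}$ factors of cost at most
$\ell+2k+3$. We complete the list with identities up to $2^{2\ell+3}$ factors.

Now let the clock be incremented in binary at every step. When its $2\ell$
lowest bits are all equal to~$1$, we also apply the factor whose index is given
by its $2\ell+3$ other bits. By Lemma~\ref{l.clock}, this defines a counter.
Its cost is at most
\[
(4\ell+3)+(\ell+2k+3)\le 2n/3+O(\log n).
\]

Outside a proportion $2^{-2\ell}\le n^{-2}$ of the steps, the only bits read
are those reached by the carry in the clock. Their mean number is at most~$2$,
the amortized carry propagation in base~$2$. The other steps read at most $n$
bits each, and add at most $1/n$ to the mean.
\end{proof}

\end{document}
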